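\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title[Homomorphisms between substitutions with arbitrary expansions]{Measurable homomorphisms between constant-shape substitutions with arbitrary expansion matrices}
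\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every measurable homomorphism from an aperiodic primitive constant-shape $\Z^d$-substitutive subshift onto a reduced one is continuous, up to a null set. No relation is assumed between the two expansion matrices, the two supports and the matrix of the homomorphism, and the hypothesis on the target is necessary up to conjugacy. We also obtain a measure-theoretic Cobham theorem for expansion matrices that are not assumed to commute. Finally, the normalizer group of every reduced substitutive subshift is virtually generated by the shift action, with no condition on the digit tile or on the nondeterministic directions.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns \emph{homomorphisms} between subshifts generated by constant-shape substitutions. These are the maps $\phi$ satisfying $\phi\circ S^{v}=S^{Mv}\circ\phi$ for all $v\in\Z^d$, where $S$ is the shift action and $M\in GL(d,\Z)$ is fixed. Factor maps correspond to $M=\mathrm{id}$. The invertible continuous homomorphisms of a subshift form its \emph{normalizer group}, and their matrices form its \emph{linear representation group}. A substitutive subshift has a single invariant measure, so one may also consider homomorphisms that are only measurable, and ask whether they give anything new.

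In dimension one, B.~Host and F.~Parreau \cite{HP} showed that they do not, for two substitutions of the same length whose target is \emph{reduced}. This means that the iterated images of two different letters always disagree on a definite proportion of their positions, as happens for bijective substitutions. C.~Cabezas \cite{C} carried this theorem to $\Z^d$, for two substitutions with the same expansion matrix $L$ and the same support, and for matrices $M$ commuting with a power of $L$. He also proved that the normalizer group of a reduced substitution is virtually $\Z^d$ under three more hypotheses: the substitution is extremally permutative, the convex hull of its digit tile is a polytope, and there are $d$ linearly independent nondeterministic directions. Bijective block substitutions were treated by \'A.~Bustos, D.~Luz and N.~Ma\~nibo \cite{BLM}; see \cite{BLM2} for symmetries of radius zero beyond the bijective case. Later, C.~Cabezas and J.~Leroy \cite{CL} described the continuous factor maps without assuming reducedness or a common support, but still with a common expansion matrix. Some hypothesis is needed to control the normalizer, since C.~Cabezas and S.~Petite \cite{CP} found substitutive Toeplitz subshifts whose linear representation group is all of $GL(d,\Z)$.

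The comparison of two different expansions goes back to Cobham's theorem \cite{Cob}; see \cite{CDL,Dur} for dynamical versions and \cite{BK} for a version modulo sets of density zero. Recent work treats the Gaussian integers \cite{BFY} and certain pairs of commuting matrices \cite{Bur,CS}. These recent results concern sequences that are exactly automatic in two bases and need no reducedness, so they neither contain nor follow from ours.

Here we remove every hypothesis of \cite{C} on the matrices and on the supports. Let $\zeta_1,\zeta_2$ be aperiodic primitive constant-shape substitutions with expansion matrices $L_1,L_2$, and let $\zeta_2$ be reduced. We prove that \emph{every measurable homomorphism $X_{\zeta_1}\to X_{\zeta_2}$, associated with any $M\in GL(d,\Z)$, is almost everywhere equal to a continuous one}. Its existence forces suitable powers of $ML_1M^{-1}$ and $L_2$ to commute, and $\Q^d$ to split into subspaces on each of which they have a common power (Theorem~\ref{main}). We deduce that the normalizer group of \emph{every} reduced substitutive subshift is virtually generated by the shift action (Corollary~\ref{normalizer}). The remaining hypothesis cannot be weakened: the continuity statement holds for a given target if and only if that target is conjugate to a reduced substitutive subshift (Proposition~\ref{optimal}). Unlike \cite{C,CL}, we obtain no explicit bound on the radii of the block maps.

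The renormalization argument of \cite{HP,C} needs the supertiles of the two substitutions to have comparable shapes. We replace this by a measurable invariant that pairs sublattices of $\Z^d$ with convex bodies of $\R^d$. Minkowski's theorems show that, for the matrices preserving this invariant, expansion in $\R^d$ is exactly balanced by $p$-adic contraction. This balance forces these matrices to form a virtually abelian group.

The article is organized as follows. Section~\ref{sec:setting} contains the background. The invariant is introduced in Section~\ref{sec:defect}, and its symmetry group is studied in Section~\ref{sec:group}. In Section~\ref{sec:main} we prove Theorem~\ref{main} and give its applications.

\section{General setting and notions}\label{sec:setting}

\subsection{Notation}
We write $B_r$ for the closed Euclidean ball of radius $r$ about the origin. A \emph{convex body} is a compact convex subset of $\R^d$ with nonempty interior, symmetric about the origin. A \emph{lattice} is a finite-index subgroup $\Lambda\le\Z^d$, and $[\Lambda]$ is its index. Measurable sets, maps and $\sigma$-algebras are taken modulo null sets. The shift is $(S^vx)_w=x_{v+w}$. The image of a measure $\mu$ by a map $\psi$ is written $\psi\mu$. For a measure $\lambda$ on pairs, $\psi\lambda$ is its image by $\psi\times\psi$.

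\subsection{Constant-shape substitutions}
An \emph{expansion matrix} is an integer $d\times d$ matrix $L$ whose eigenvalues all have modulus greater than $1$. Let $F\ni0$ be a set of representatives of $\Z^d/L\Z^d$, and put $F_0=\{0\}$ and $F_n=F+LF+\dots+L^{n-1}F$. The number
$$T_L=\sup_n\max_{f\in F_n}\|L^{-n}f\|$$
is finite. A \emph{constant-shape substitution} with support $F$ is a map $\zeta:\A\to\A^F$, where $\A$ is a finite alphabet. It acts on configurations by $\zeta(x)_{Lj+f}=\zeta(x_j)_f$, so that $\zeta S^v=S^{Lv}\zeta$. The subshift $X_\zeta$ consists of the configurations whose finite patterns all occur in the patterns $\zeta^n(a)\in\A^{F_n}$. As in \cite{C}, the sequence $(F_n)$ is assumed to be F\o lner.

\emph{Unless stated otherwise, a substitution is constant-shape, primitive and aperiodic}: for some $n$ each $\zeta^n(a)$ contains all letters, and no point of $X_\zeta$ has a nonzero period. Replacing $\zeta$ by a power does not change $X_\zeta$. In particular the convention $\|L^{-1}\|<1$ of \cite{C} is no restriction.

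We use the following standard facts (see \cite[Sections 2 and 3]{C} and \cite{Sol}). The subshift $X_\zeta$ is minimal and has a unique invariant probability measure $\mu$. It is \emph{recognizable}: $\zeta^n$ is a homeomorphism from $X_\zeta$ onto its image, and the sets $S^f\zeta^n(X_\zeta)$, $f\in F_n$, form a clopen partition. Hence
\begin{equation}\label{tower}
\mu=\frac1{|F_n|}\sum_{f\in F_n}S^f\zeta^n\mu ,
\end{equation}
and these partitions define a factor map $\pi$ onto the odometer $\cO_L=\varprojlim\Z^d/L^n\Z^d$, with $\pi\zeta=L\pi$.

The group $\cO_L$ contains $\Z^d$. It is torsion-free and $L$ is injective on it. Indeed, by Fitting's lemma it is the product over the primes $p$ of the direct summand of $\Z_p^d$ on which $L$ is topologically nilpotent. Each $g\in\cO_L$ has a unique expansion $g=\sum_{i\ge0}L^if_i$ with \emph{digits} $f_i\in F$, and we put $g_n=\sum_{i<n}L^if_i$. Under the Haar measure the digits are independent and uniform.

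For $a,b\in\A$, let $d_n(a,b)$ be the proportion of $f\in F_n$ with $\zeta^n(a)_f\ne\zeta^n(b)_f$. It is nonincreasing in $n$. The substitution is \emph{reduced} if
$$\eta=\inf\{d_n(a,b)\colon n\ge0,\ a\ne b\}>0 .$$

\subsection{Homomorphisms}
A \emph{measurable homomorphism associated with} $M\in GL(d,\Z)$ is a measure-preserving map $\phi:X_{\zeta_1}\to X_{\zeta_2}$ with $\phi S^v=S^{Mv}\phi$ almost everywhere, for every $v$. When $M=\mathrm{id}$ it is a \emph{measurable factor map}. The homeomorphism $x\mapsto(x_{M^{-1}v})_v$ carries $X_{\zeta_1}$ to the subshift of a substitution with expansion matrix $ML_1M^{-1}$, and it carries $S^v$ to $S^{Mv}$. We refer to this as \emph{changing coordinates}. It turns any homomorphism into a factor map.

We will need the following special case of the main theorem of \cite{C}.

\begin{theorem}[{\cite[Theorem 4.1]{C}}]\label{cabezas}
Let $\zeta$ be reduced. After composition with a shift, every measurable factor map $X_\zeta\to X_\zeta$ is a sliding block code whose radius is bounded in terms of $\zeta$. In particular, $X_\zeta$ has finitely many measurable automorphisms up to shifts.
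\end{theorem}

\subsection{Fibers and self-joinings}
The first lemma is a form of the description of typical fibers by the column number \cite{Dek} and by minimal sets \cite{LM}.

\begin{lemma}\label{fibers}
After replacing $\zeta$ by a power, there is $f_*\in F$ with the following properties.
\begin{enumerate}
\item Suppose that $g_n+v\in F_n$ and that $f_m=f_*$ for some $m\ge n$. Then $x_v=\Phi(x_0)$ for all $x\in\pi^{-1}(g)$, where $\Phi:\A\to\A$ depends only on $v$ and $f_0,\dots,f_m$.
\item For almost every $g$, any two distinct points $x,x'\in\pi^{-1}(g)$ satisfy $d_n(x_0,x_0')=1$ for all $n\geq 0$. In particular $x\mapsto x_0$ is injective on $\pi^{-1}(g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\zeta_f(a)=\zeta(a)_f$. Passing to a power, we may assume that some $\zeta_{f_*}$ has an image of least cardinality among all compositions of the maps $\zeta_f$. If $f_m=f_*$, every such composition is then injective on $\zeta_{f_n}\cdots\zeta_{f_m}(\A)$.

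For $x\in\pi^{-1}(g)$ write $x=S^{g_n}\zeta^n(x^{(n)})$ and $a_n=x^{(n)}_0$. Then $a_n=\zeta_{f_n}(a_{n+1})$, so $a_n\in\zeta_{f_n}\cdots\zeta_{f_m}(\A)$. Therefore $x_0=\zeta_{f_0}\cdots\zeta_{f_{n-1}}(a_n)$ determines $a_n$, and $a_n$ determines $x$ on $F_n-g_n$. This proves (1).

For almost every $g$, the digit $f_*$ occurs infinitely often, and the sets $F_n-g_n$ increase to $\Z^d$ by the F\o lner property. So $x_0$ determines $x$ within the fiber. Moreover $x_0$ and $x'_0$ lie in a set $\zeta_{f_0}\cdots\zeta_{f_m}(\A)$ on which all compositions are injective. This proves (2).
\end{proof}

The second lemma restates for joinings the discreteness argument of Host and Parreau \cite{HP}, which is also used in \cite[Section 4.1]{C}.

\begin{lemma}\label{gap}
Let $\zeta$ be reduced and $Y=X_\zeta$. There is $\delta>0$ such that every probability measure $\lambda$ on $Y\times Y$, invariant under the diagonal action, satisfies
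$$\lambda(y_0\ne y'_0)\ge\delta\,\lambda(y\ne y').$$
\end{lemma}

\begin{proof}
Put $D(\lambda)=\lambda(y_0\ne y_0')$. We may assume that $\lambda$ is ergodic and $\lambda(y\ne y')=1$. Then $\pi(y)-\pi(y')$ is almost surely a constant $h$. If $h\in L^n\cO_L$, recognizability gives an invariant probability measure $\lambda_n$ with $\lambda=|F_n|^{-1}\sum_{f\in F_n}S^f\zeta^n\lambda_n$. Hence $D(\lambda)\ge\eta D(\lambda_n)$.

Let $V\subset\Z^d$ be a finite set such that $y|_V$ determines the first digit of $\pi(y)$. If $h\ne0$, take the largest possible $n$. Then $y|_V\ne y'|_V$ holds $\lambda_n$-almost surely, so $D(\lambda_n)\ge1/|V|$. If $h=0$, then for every finite $W\subset\Z^d$ and every $n$,
$$\lambda(y|_W=y'|_W)\ge(1-D(\lambda_n))\,\frac{|\{f\in F_n\colon f+W\subseteq F_n\}|}{|F_n|}.$$
The fraction tends to $1$ as $n\to\infty$, and the left side tends to $0$ as $W$ increases to $\Z^d$. So $D(\lambda_n)\to1$. In both cases $\delta=\eta/|V|$ works.
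\end{proof}

\section{A measurable invariant of substitutive subshifts}\label{sec:defect}

In this section we attach to a substitutive subshift a function of two variables, one profinite and one real. We show that it is small on certain pairs formed by a lattice and a convex body (Lemma~\ref{exist}), and that reducedness limits the volume of the body (Lemma~\ref{operations}). We then study its behavior under factor maps and self-similarities.

\subsection{The defect}
Let $X=X_\zeta$. The sets that are invariant under some lattice generate the \emph{rational Kronecker factor} of $(X,\mu)$. This factor is a rotation on a profinite group $G=G_X$ in which the image of $\Z^d$ is dense. We denote its Haar measure by $\PP$. The odometer $\cO_L$ is a quotient of $G$, so we may regard $\Z^d$ as a subgroup of $G$.

By Lemma~\ref{fibers}, $X$ is a finite extension of $\cO_L$. Hence the kernel of $G\to\cO_L$ is finite, and Rokhlin's skew product theorem allows us to write
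$$X=G\times\{1,\dots,c\},\qquad S^v(g,i)=(g+v,\sigma(v,g)i).$$
Here the fibers carry the uniform measure and $\sigma$ is a cocycle with values in the symmetric group. We fix such a representation. Let $\ell(g):\{1,\dots,c\}\to\A$ send $i$ to the letter of the point $(g,i)$ at the origin. It is injective for almost every $g$, by Lemma~\ref{fibers}.

The \emph{defect} is defined for $h\in G$ and $v\in\Z^d$ by
$$\Delta(h,v)=\PP\{g\colon\sigma(v,g+h)\ne\sigma(v,g)\}.$$
We extend it to $v\in\R^d$ by $\Delta(h,v)=\int_{[0,1)^d}\Delta(h,\lfloor t+v\rfloor)\,dt$, with integer parts taken coordinatewise.

\emph{The function $\Delta$ is even and subadditive in each variable.} For $h$ this follows from the invariance of $\PP$, and for integer $v$ from the cocycle identity. It passes to real $v$ because the fractional part of $t+v$ is uniformly distributed when $t$ is.

If $b$ is a measurable map from $G$ to a finite set, then
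$$\omega_b(h)=\PP\{g\colon b(g+h)\ne b(g)\}\longrightarrow0\qquad\text{as }h\to0\text{ in }G.$$
It follows that $\Delta$ is continuous in $h$, and that
\begin{equation}\label{bounded}
\lim_{h\to0}\ \sup_{v\in B_r}\Delta(h,v)=0\qquad\text{for every }r>0.
\end{equation}

\begin{lemma}\label{nonrigid}
If $\zeta$ is reduced, there is $\delta_0>0$ such that $\Delta(v,v)\ge\delta_0$ for every nonzero $v\in\Z^d$ that is close enough to $0$ in $G$.
\end{lemma}

\begin{proof}
Let $N=c!$. Outside a set of measure at most $N\Delta(v,v)$, the $N$ factors of
$$\sigma(Nv,g)=\sigma(v,g+(N-1)v)\cdots\sigma(v,g)$$
are all equal, so their product is the identity. Thus $\mu(x_{Nv}\ne x_0)\le N\Delta(v,v)+\omega_\ell(Nv)$. The left side is at least $\delta$, by aperiodicity and Lemma~\ref{gap} applied to the graph of $S^{Nv}$. Take $\delta_0=\delta/(2N)$.
\end{proof}

\subsection{Scales}

\begin{definition}
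Let $(\Lambda_n,K_n)$ be a sequence, defined for large $n$, of pairs formed by a lattice and a convex body. It is \emph{$\varepsilon$-coherent} if every neighborhood of $0$ in $G$ contains $\Lambda_n$ for large $n$, and
$$\limsup_{n\to\infty}\ \sup_{h\in\Lambda_n,\ v\in K_n}\Delta(h,v)\le\varepsilon.$$
It is an \emph{$(\varepsilon,e)$-scale} if moreover $\vol K_n\ge e[\Lambda_n]$ for large $n$, where $e>0$.
\end{definition}

\begin{lemma}\label{exist}
For every substitution and every $\varepsilon>0$, there is an $(\varepsilon,e)$-scale for some $e>0$.
\end{lemma}

\begin{proof}
Replace $\zeta$ by a power as in Lemma~\ref{fibers}, and fix $k\ge1$. Let $v\in\Z^d\cap L^nB_2$ and $h\in L^{n+2k}\Z^d$. For $g\in G$, we use the digits of its image in $\cO_L$. The first $n+2k$ digits of $g$ and $g+h$ agree.

Write $g_n+v=L^nw+f$ with $f\in F_n$, so that $\|w\|\le2+2T_L$. We have $g_{n+k}=g_n+L^nj$ with $j$ uniform in $F_k$, and $g_{n+k}+v\in F_{n+k}$ whenever $j+w\in F_k$. This fails with probability at most $\beta_k$, the proportion of $j\in F_k$ for which $j+(B_{2+2T_L}\cap\Z^d)\not\subseteq F_k$. By the F\o lner property, $\beta_k\to0$. Also, $f_*$ is absent from $f_{n+k},\dots,f_{n+2k-1}$ with probability $(1-1/|F|)^k$.

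Outside these two events, Lemma~\ref{fibers}(1) gives a single map $\Phi$ with
$$\ell(g'+v)\circ\sigma(v,g')=\Phi\circ\ell(g')\qquad\text{for }g'=g\text{ and }g'=g+h.$$
If in addition $\ell(g+h)=\ell(g)$ and $\ell(g+v+h)=\ell(g+v)$, injectivity gives $\sigma(v,g+h)=\sigma(v,g)$. Hence
$$\Delta(h,v)\le\beta_k+(1-1/|F|)^k+2\omega_\ell(h).$$
For large $n$, averaging gives the same bound for all real $v\in L^nB_1$.

Choose $k$ with $\beta_k+(1-1/|F|)^k\le\varepsilon$, and an open subgroup $G_*\le G$ that meets the finite kernel of $G\to\cO_L$ trivially. Put $\Lambda_n=G_*\cap L^{n+2k}\Z^d$ and $K_n=L^nB_1$. These lattices shrink to $0$ in $G$, and $[\Lambda_n]\le[G:G_*]\,|\det L|^{n+2k}$. So we have obtained a scale.
\end{proof}

\begin{lemma}\label{operations}
Let $\zeta$ be reduced.
\begin{enumerate}
\item If $(\Lambda_n,K_n)$ is $\varepsilon$-coherent with $\varepsilon<\delta_0$, then $\Lambda_n\cap K_n=\{0\}$ and $\vol K_n\le2^d[\Lambda_n]$ for large $n$.
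\item Let $(\Lambda_n,K_n)$ be an $(\varepsilon,e)$-scale and $(\Lambda'_n,K'_n)$ an $(\varepsilon',e')$-scale, with $\varepsilon+\varepsilon'<\delta_0$. Then
$$(\Lambda_n\cap\Lambda'_n,\ K_n+K'_n)\qquad\text{and}\qquad(\Lambda_n+\Lambda'_n,\ K_n\cap K'_n)$$
are $(\varepsilon+\varepsilon',2^{-d}ee')$-scales.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) follows from Lemma~\ref{nonrigid} and Minkowski's convex body theorem.

In (2), both sequences are $(\varepsilon+\varepsilon')$-coherent by subadditivity. For any lattices and convex bodies we have
$$[\Lambda\cap\Lambda']\,[\Lambda+\Lambda']=[\Lambda][\Lambda'],\qquad\vol(K+K')\vol(K\cap K')\ge\vol K\vol K'.$$
For the inequality, note that $1_K*1_{K'}$ has integral $\vol K\vol K'$ and is supported on $K+K'$. It is largest at $0$, by symmetry and the Brunn--Minkowski inequality. So the ratios of volume to index of the two new pairs have product at least $ee'$. Each of them is at most $2^d$ by (1), and the claim follows.
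\end{proof}

\subsection{Factor maps and self-similarities}

\begin{lemma}\label{odometer}
Let $\phi:X\to Y$ be a measurable factor map between substitutive subshifts, where $X$ has expansion matrix $A$ and the substitution of $Y$ is reduced. Then $\pi:X\to\cO_A$ is a measurable function of $\phi$.
\end{lemma}

\begin{proof}
By the mean ergodic theorem, conditional expectation on the invariant sets of a lattice commutes with composition by $\phi$. The same is then true of conditional expectation on the rational Kronecker factor. It follows that
$$\phi(g,i)=(\rho(g)+g^0,\,b(g)i),$$
where $g^0\in G_Y$, the map $\rho:G_X\to G_Y$ is a continuous surjective homomorphism extending the identity of $\Z^d$, and $b(g)$ maps the uniform measure of the fiber to the uniform measure. In particular $b(g)$ is onto. From $\sigma_Y(v,\rho(g)+g^0)\,b(g)=b(g+v)\,\sigma_X(v,g)$ we get
$$\Delta_Y(\rho(h),v)\le\Delta_X(h,v)+2\omega_b(h).$$

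Take an $(\varepsilon,e)$-scale $(\Lambda_n,K_n)$ of $X$, with $\varepsilon$ smaller than the constant $\delta_0$ of $Y$. Let $H_n$ be the closure of $\Lambda_n$ in $G_X$, and put $\Lambda'_n=\Z^d\cap\rho(H_n)$. By the last inequality and continuity in $h$, the sequence $(\Lambda'_n,K_n)$ is $\varepsilon$-coherent for $Y$. With $Z=\ker\rho$, Lemma~\ref{operations}(1) gives
$$e[\Lambda_n]\le\vol K_n\le2^d[\Lambda_n']=2^d[G_X:H_n+Z]\le\frac{2^d[\Lambda_n]}{[H_n+Z:H_n]}.$$
The groups $H_n$ shrink to $0$, so $|Z|\le2^d/e$. Since $\cO_A$ is torsion-free, the map $G_X\to\cO_A$ vanishes on $Z$. It therefore factors through $\rho$.
\end{proof}

\begin{definition}
Let $Y$ be a substitutive subshift with measure $\nu$, and let $Q$ be a nonsingular integer matrix. A \emph{self-similarity with matrix $Q$} is a measurable map $\theta:Y\to Y$ such that:
\begin{itemize}
\item $\theta S^v=S^{Qv}\theta$ for all $v\in\Z^d$;
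\item $\theta$ is an isomorphism from $(Y,\nu)$ onto $(Y_\theta,|\det Q|\,\nu|_{Y_\theta})$, for some set $Y_\theta$ whose translates by a system of representatives of $\Z^d/Q\Z^d$ partition $Y$.
\end{itemize}
\end{definition}

The set $Y_\theta$ is an ergodic component of the action of $Q\Z^d$. The substitution, the shifts and the invertible measurable homomorphisms of $Y$ are self-similarities. So is any composition of self-similarities.

\begin{definition}
We denote by $\Gamma(Y)$ the set of $\gamma\in GL(d,\Q)$ with the following property. As $h\in\Z^d$ tends to $0$ in $G_Y$, the vectors $\gamma h$ and $\gamma^{-1}h$ eventually belong to $\Z^d$ and tend to $0$ in $G_Y$, and
$$\sup_{v\in\R^d}|\Delta(\gamma h,\gamma v)-\Delta(h,v)|\longrightarrow0.$$
\end{definition}

Clearly $\Gamma(Y)$ is a group. If $\gamma\in\Gamma(Y)$ and $(\Lambda_n,K_n)$ is an $(\varepsilon,e)$-scale, then $(\gamma\Lambda_n,\gamma K_n)$ is a scale \emph{with the same parameters}.

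\begin{lemma}\label{selfsim}
The matrix $Q$ of a self-similarity $\theta$ of $Y$ belongs to $\Gamma(Y)$.
\end{lemma}

\begin{proof}
Let $G'$ be the closure of $Q\Z^d$ in $G=G_Y$. The ergodic component $Y_\theta$ is the preimage of a coset of $G'$. Hence $[G:G']=|\det Q|$ and $G'\cap\Z^d=Q\Z^d$. The map $\theta$ conjugates the action of $\Z^d$ on $Y$ to that of $Q\Z^d$ on $Y_\theta$, so it identifies their rational Kronecker factors. Thus $Q$ extends to an isomorphism of topological groups $G\to G'$, which gives the conditions on $Q^{\pm1}h$. Moreover $\theta(g,i)=(Qg+g^0,b(g)i)$, where $g^0\in G$ and the maps $b(g)$ are bijections.

For $v\in\Z^d$ we have $\sigma(Qv,Qg+g^0)\,b(g)=b(g+v)\,\sigma(v,g)$. So $\Delta(h,v)$ differs by at most $2\omega_b(h)$ from
$$\PP\{g'\colon\sigma(Qv,g'+Qh)\ne\sigma(Qv,g')\mid g'\in G'+g^0\}.$$
Apply this to $S^f\theta$, for $f$ in a system of representatives of $\Z^d/Q\Z^d$, and average over $f$. We find that $\Delta(Qh,Qv)-\Delta(h,v)\to0$ uniformly in $v\in\Z^d$. Subadditivity and \eqref{bounded} extend this to $v\in\R^d$.
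\end{proof}

\section{Algebraic restrictions on self-similarities}\label{sec:group}

Throughout this section $Y$ is the subshift of a reduced substitution and $\Gamma=\Gamma(Y)$. We first compare the real and $p$-adic sizes of the elements of $\Gamma$ (Proposition~\ref{balance}). The rest of the section uses only this comparison and leads to the following result.

\begin{theorem}\label{group}
The group $\Gamma$ is virtually abelian, and $\Gamma\cap GL(d,\Z)$ is finite.
\end{theorem}

\subsection{Real and $p$-adic sizes}
Let $\ext\gamma$ be the action of $\gamma$ on the exterior algebra $\bigoplus_{j=0}^d\ext^j\Q^d$. For $w$ a prime or $\infty$, let $\|\ext\gamma\|_w$ be the largest $w$-adic absolute value of a minor of $\gamma$, the empty minor being $1$.

\begin{proposition}\label{balance}
There is $C>0$ such that, for all $\gamma\in\Gamma$,
$$C^{-1}\prod_p\|\ext\gamma^{-1}\|_p\le\|\ext\gamma\|_\infty\le C\prod_p\|\ext\gamma^{-1}\|_p .$$
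\end{proposition}

\begin{proof}
Choose a finite set $\Sigma=\Sigma^{-1}\subseteq\Gamma$ with the same rational linear span as $\Gamma$. Let $s=|\Sigma|$, and take an $(\varepsilon,e)$-scale $(\Lambda_n^0,K_n^0)$ with $2s\varepsilon<\delta_0$. By Lemma~\ref{operations},
$$\Lambda_n=\sum_{\beta\in\Sigma}\beta\Lambda_n^0,\qquad K_n=\bigcap_{\beta\in\Sigma}\beta K_n^0$$
is an $(s\varepsilon,e_1)$-scale for some $e_1>0$. The norm with unit ball $K_n$ is $\max_{\beta\in\Sigma}\|\beta v\|_{K_n^0}$. A product of two elements of $\Sigma$ is a rational linear combination of elements of $\Sigma$. So there are an integer $D\geq1$ and a constant $C_1$, independent of $n$, such that
\begin{equation}\label{adapted}
D\gamma\Lambda_n\subseteq\Lambda_n\quad\text{and}\quad\gamma K_n\subseteq C_1K_n\qquad\text{for }\gamma\in\Sigma.
\end{equation}

For large $n$, the successive minima of $K_n$ with respect to $\Lambda_n$ are at least $1$, by Lemma~\ref{operations}(1). Their product is at most $2^d/e_1$, by Minkowski's second theorem. Hence $\Lambda_n$ has a basis contained in $C_2K_n$, with $C_2$ independent of $n$ (see \cite[Chapters V and VIII]{Cas}). Let $P_n$ be the matrix of this basis. The convex body $K_n'=P_n^{-1}K_n$ contains the standard basis divided by $C_2$ and has volume at most $2^d$. Therefore $B_{1/C_3}\subseteq K'_n\subseteq B_{C_3}$ for some $C_3$ independent of $n$.

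By \eqref{adapted}, the matrices $P_n^{-1}\gamma P_n$ with $\gamma\in\Sigma$ have bounded entries in $D^{-1}\Z$. We pass to a subsequence along which they do not depend on $n$, and let $P$ be one of the remaining $P_n$. By linearity,
$$P_n^{-1}\gamma P_n=P^{-1}\gamma P=:\tilde\gamma\qquad\text{for all }\gamma\in\Gamma\text{ and all }n\text{ in the subsequence}.$$

Now fix $\gamma\in\Gamma$. By Lemma~\ref{operations}, for $n$ large enough depending on $\gamma$,
$$2^{-d}e_1^2\le\frac{\vol(K_n+\gamma K_n)}{[\Lambda_n\cap\gamma\Lambda_n]}=\frac{\vol(K_n'+\tilde\gamma K_n')}{[\Z^d\cap\tilde\gamma\Z^d]}\le2^d .$$
Up to factors independent of $\gamma$, the last numerator equals $\vol(B_1+\tilde\gamma B_1)$. By the singular value decomposition, this is comparable to $\|\ext\tilde\gamma\|_\infty$. By the Smith normal form, the last denominator equals $\prod_p\|\ext\tilde\gamma^{-1}\|_p$. Finally, conjugation by the fixed matrix $P$ changes each norm by a bounded factor, and leaves all but finitely many of them unchanged.
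\end{proof}

\subsection{Eigenvalues}
Fix an extension of each $|\cdot|_p$ to $\overline\Q$. If $\gamma$ has eigenvalues $\lambda_1,\dots,\lambda_d$, put
$$\Pi_\infty(\gamma)=\prod_i\max(1,|\lambda_i|),\qquad\Pi_p(\gamma)=\prod_i\max(1,|\lambda_i|_p^{-1}).$$
These are the real spectral radius of $\ext\gamma$ and the $p$-adic spectral radius of $\ext\gamma^{-1}$. The number $\Pi_p(\gamma)$ is the largest $p$-adic absolute value of a coefficient of the characteristic polynomial of $\gamma^{-1}$, so it belongs to $\{1,p,p^2,\dots\}$. Binomial coefficients are $p$-adic integers, so the Jordan form gives
\begin{equation}\label{padic}
\Pi_p(\gamma)^k\le\|\ext\gamma^{-k}\|_p\le C_p(\gamma)\,\Pi_p(\gamma)^k\qquad(k\ge0).
\end{equation}
For all but finitely many $p$, we have $\gamma\in GL(d,\Z_p)$, so that $\Pi_p(\gamma)=1$ and we may take $C_p(\gamma)=1$. Applying Proposition~\ref{balance} to $\gamma^k$ and taking $k$-th roots, we obtain
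\begin{equation}\label{radius}
\Pi_\infty(\gamma)=\prod_p\Pi_p(\gamma)\in\Z\qquad\text{for all }\gamma\in\Gamma.
\end{equation}

\begin{lemma}\label{eigen}
Let $\gamma\in\Gamma$ and let $\lambda$ be an eigenvalue of $\gamma$. If $|\lambda|>1$, then $\lambda$ is an algebraic integer. If $|\lambda|<1$, then $\lambda^{-1}$ is an algebraic integer. The sum $U(\gamma)$ of the generalized eigenspaces of the eigenvalues of modulus $1$ is defined over $\Q$, and $\gamma$ has finite order on it.
\end{lemma}

\begin{proof}
Let $I=\{i\colon|\lambda_i|>1\}$ and $\alpha=\prod_{i\in I}\lambda_i$. This number is real, so $\alpha=\pm\Pi_\infty(\gamma)\in\Z$. No other choice of $|I|$ eigenvalues has a product of modulus $|\alpha|$. Hence the Galois group of $\overline\Q$ permutes the $\lambda_i$ with $i\in I$. By the product formula and \eqref{radius},
$$\prod_p\prod_{i\in I}|\lambda_i|_p^{-1}=|\alpha|=\prod_p\prod_{i=1}^d\max(1,|\lambda_i|_p^{-1}).$$
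So for every $p$ we have $|\lambda_i|_p\le1$ when $i\in I$, and $|\lambda_i|_p\ge1$ when $i\notin I$. By Galois invariance, the $\lambda_i$ with $i\in I$ are algebraic integers, and so are the $\lambda_i^{-1}$ with $i\notin I$.

Applying this also to $\gamma^{-1}$, we see that the eigenvalues of modulus $1$ form a Galois-invariant set of algebraic integers. Thus $U(\gamma)$ is rational, and these eigenvalues are roots of unity by Kronecker's theorem.

Let $\omega$ span the top exterior power of the expanding subspace of $\gamma$. For $u\in U(\gamma)$ we have $\ext\gamma^k(\omega\wedge u)=\alpha^k\,\omega\wedge\gamma^ku$. On the other hand, $\|\ext\gamma^k\|_\infty=O(|\alpha|^k)$ by Proposition~\ref{balance}, \eqref{padic} and \eqref{radius}. So the powers of $\gamma$ are bounded on $U(\gamma)$. Hence $\gamma$ is diagonalizable there, and has finite order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{group}]
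For $\gamma\in GL(d,\Z)$, all the $p$-adic norms in Proposition~\ref{balance} equal $1$. So the elements of $\Gamma\cap GL(d,\Z)$ have bounded entries, and this group is finite.

Let $\mathbf H$ be the identity component of the Zariski closure of $\Gamma$. The subgroup $\Gamma_0=\Gamma\cap\mathbf H$ has finite index in $\Gamma$. Its commutator subgroup $\Gamma'$ is Zariski dense in $\mathbf H'=[\mathbf H,\mathbf H]$. The group $\mathbf H'$ is connected and is an extension of a semisimple group by a unipotent one, so it has no nontrivial character (see \cite{Bor}). We show that $\Gamma'$ is trivial.

Let $r(\gamma)$ be the number of eigenvalues of $\gamma$ of modulus greater than $1$. Choose $a\in\Gamma'$ for which $r=r(a)$ is largest, and suppose that $r>0$. The product $\alpha=\pm\Pi_\infty(a)$ of these $r$ eigenvalues is a simple, strictly dominant eigenvalue of $\ext^ra$. So $\alpha^{-n}\ext^ra^n$ converges to a projection $E$ of rank one. Consider the regular function
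$$\chi(b)=\tr(E\,\ext^rb),\qquad b\in\mathbf H'.$$
It satisfies $\chi(\mathrm{id})=1$ and $\chi(a)=\alpha$.

\emph{We claim that if $b\in\Gamma'$ and $\chi(b)\ne0$, then $\chi(b)$ is an eigenvalue of $\ext^rb$.} The matrices $\alpha^{-n}\ext^r(a^nb)$ converge to $E\ext^rb$, whose only nonzero eigenvalue is $\chi(b)$. So for large $n$ the matrix $\ext^r(a^nb)$ has a dominant eigenvalue $\alpha^nu_n$, with $u_n\to\chi(b)$. In particular $\Pi_\infty(a^nb)\ge|\alpha^nu_n|$. For $j<r$ we have $\|\ext^j(a^nb)\|=o(|\alpha|^n)$, so $r(a^nb)\geq r$ for large $n$. By maximality $r(a^nb)=r$, and therefore $\alpha^nu_n=\pm\Pi_\infty(a^nb)$. Now \eqref{radius} gives
$$u_n=\pm\prod_p\frac{\Pi_p(a^nb)}{\Pi_p(a)^n}.$$
The factor at $p$ is an integral power of $p$, and it is bounded above by \eqref{padic}. It equals $1$ outside a finite set of primes independent of $n$. Since the product has a nonzero limit, each factor is also bounded below. So $(u_n)$ takes finitely many values, and $u_n=\chi(b)$ for large $n$. Consequently the sequence
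$$n\longmapsto\det\big(\alpha^n\chi(b)\,\mathrm{id}-\ext^r(a^nb)\big)$$
vanishes for large $n$. It is a linear combination of terms $n^jz^n$ with $z\ne0$, so it also vanishes at $n=0$. This proves the claim.

The elements $b$ covered by the claim are Zariski dense in the irreducible variety $\mathbf H'$. Hence $\chi(b)$ is an eigenvalue of $\ext^rb$ for every $b\in\mathbf H'$, and $\chi$ vanishes nowhere. By a theorem of Rosenlicht \cite{Ros}, a nowhere vanishing regular function on a connected algebraic group, with value $1$ at the identity, is a character. Thus $\chi=1$, which contradicts $|\chi(a)|>1$.

So $r=0$. Since $\Gamma'$ is closed under inversion, all eigenvalues of its elements have modulus $1$. By Lemma~\ref{eigen} these elements have finite order, and finite orders are bounded in $GL(d,\Q)$. The connected group $\mathbf H'$ therefore has finite exponent and is trivial. Hence $\Gamma_0$ is abelian.
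\end{proof}

\begin{corollary}\label{split}
Let $A,L\in\Gamma$ be commuting expansion matrices. There are a decomposition $\Q^d=U_1\oplus\dots\oplus U_s$, invariant under $A$ and $L$, and integers $m_j,n_j\ge1$ such that $A^{n_j}=L^{m_j}$ on $U_j$.
\end{corollary}

\begin{proof}
Let $(\alpha,\lambda)$ be a joint eigenvalue of $(A,L)$, and put $t=\log|\alpha|/\log|\lambda|>0$. All conjugates of $\lambda$ have modulus greater than $1$, so $\lambda$ is not a unit. Choose a valuation $w$ of $\Q(\alpha,\lambda)$ with integer values and $w(\lambda)>0$. Lemma~\ref{eigen}, applied to $A^nL^{-m}$ with $m,n\geq1$, gives $nw(\alpha)\ge mw(\lambda)$ when $m/n<t$, and the reverse inequality when $m/n>t$. Hence $t=w(\alpha)/w(\lambda)$ is rational.

For each value $t=m/n$ that occurs, $U(A^nL^{-m})$ is the sum of the joint generalized eigenspaces with that value of $t$. By Lemma~\ref{eigen} it is rational, and $A^nL^{-m}$ has finite order on it. These subspaces give the decomposition.
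\end{proof}

\section{Measurable homomorphisms between constant-shape substitutions}\label{sec:main}

We now prove the main result. We then apply it to the normalizer group (Corollary~\ref{normalizer}) and show that its hypothesis is necessary (Proposition~\ref{optimal}).

\subsection{Measurable homomorphisms are continuous}

\begin{theorem}\label{main}
Let $\zeta_1,\zeta_2$ be aperiodic primitive constant-shape substitutions on $\Z^d$, with arbitrary supports and arbitrary expansion matrices $L_1,L_2$. Assume that $\zeta_2$ is reduced. Let $\phi:X_{\zeta_1}\to X_{\zeta_2}$ be a measurable homomorphism associated with any $M\in GL(d,\Z)$. Then:
\begin{enumerate}
\item The map $\phi$ is almost everywhere equal to a continuous homomorphism.
\item For some $k\ge1$, the matrices $A=ML_1^kM^{-1}$ and $L=L_2^k$ commute. Moreover, $\Q^d$ is a direct sum of subspaces $U_j$, invariant under $A$ and $L$, such that $A^{n_j}=L^{m_j}$ on $U_j$ for some $m_j,n_j\ge1$.
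\end{enumerate}
\end{theorem}

\begin{remark}
There is only one summand in (2) if every power of $L_2$ has an irreducible characteristic polynomial. Then $ML_1^nM^{-1}=L_2^m$ for some $m,n\ge1$. In particular, when $d=1$, the two lengths must be multiplicatively dependent.
\end{remark}

\begin{example}
Let $t$ be the Thue--Morse substitution. The product of $t^a$, acting horizontally, and $t^b$, acting vertically, is bijective and has expansion matrix $\diag(2^a,2^b)$. Its subshift does not depend on $a,b\ge1$. So several summands may be needed in (2). For $(a,b)=(1,2)$, exchanging the two factors is a homomorphism whose matrix commutes with no power of the expansion matrix. Thus the hypothesis on $M$ made in \cite{C} can fail. The relation $S^{q}\phi\zeta_1^n=\zeta_2^n\phi$ obtained there cannot hold for this homomorphism, since it forces that commutation.
\end{example}

After changing coordinates, we may assume that $M=\mathrm{id}$. We write $\xi=\zeta_1$ and $\zeta=\zeta_2$, with subshifts $(X,\mu)$ and $(Y,\nu)$, expansion matrices $A$ and $L$, and iterated supports $E_n$ and $F_n$. We keep these names when we pass to powers.

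Let $\mathfrak F(X)$ be the set of invariant sub-$\sigma$-algebras of $X$ for which $\pi:X\to\cO_A$ is measurable. By Lemma~\ref{odometer}, the $\sigma$-algebra generated by $\phi$ belongs to $\mathfrak F(X)$.

\begin{lemma}\label{descend}
The set $\mathfrak F(X)$ is finite. After replacing $\xi$ by a power, there is a self-similarity $\theta$ of $Y$ with matrix $A$ such that $\phi\xi=\theta\phi$.
\end{lemma}

\begin{proof}
Write $X$ as a skew product $\cO_A\times\{1,\dots,c'\}$. An element of $\mathfrak F(X)$ corresponds to an invariant measurable assignment of a partition of $\{1,\dots,c'\}$ to each $g\in\cO_A$. By ergodicity, two such assignments agree almost everywhere or almost nowhere. So there are at most as many of them as there are partitions.

The map $\cY\mapsto\xi^{-1}\cY$ sends $\mathfrak F(X)$ to itself, because $\xi S^v=S^{Av}\xi$, $\pi\xi=A\pi$, and $A$ is injective on $\cO_A$. It is one-to-one. Indeed, $\xi^{-1}\cY$ determines the trace of $\cY$ on the set $\xi(X)\in\cY$, and the translates of this set partition $X$. So a power of this map is the identity, and we replace $\xi$ by that power.

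Now $\phi\xi$ and $\phi$ generate the same $\sigma$-algebra. Hence $\phi\xi=\theta\phi$ for a measurable map $\theta$ that is injective outside a null set, and $\theta S^v=S^{Av}\theta$. Since $\xi(X)$ is $\pi$-measurable, it equals $\phi^{-1}(Y_\theta)$ for some set $Y_\theta$. The translates $S^uY_\theta$, $u\in E_1$, partition $Y$, and $\theta\nu=\phi\xi\mu=|\det A|\,\nu|_{Y_\theta}$.
\end{proof}

\begin{lemma}\label{commute}
If $\theta$ is a self-similarity of $Y$ whose matrix commutes with $L$, then $\zeta^k\theta=S^q\theta\zeta^k$ for some $k\ge1$ and $q\in\Z^d$.
\end{lemma}

\begin{proof}
For self-similarities, write $\theta_1\equiv\theta_2$ if $\theta_1=S^q\theta_2$ for some $q$. This relation is compatible with composition on both sides. Moreover $\theta_1\zeta^m\equiv\theta_2\zeta^m$ implies $\theta_1\equiv\theta_2$ when $\theta_1,\theta_2$ have the same matrix, because the translates of $\zeta^m(Y)$ cover $Y$.

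The self-similarities $\theta\zeta^m$ and $\zeta^m\theta$ have the same matrix. Their images are ergodic components of the same lattice, so they are translates of each other. Hence $\theta\zeta^m\equiv\zeta^m\theta\psi_m$ for a measurable automorphism $\psi_m$ of $Y$. By Theorem~\ref{cabezas}, $\psi_{m+k}\equiv\psi_m$ for some $m,k\ge1$. Then
$$\theta\zeta^k\zeta^m\equiv\zeta^k\zeta^m\theta\psi_m\equiv\zeta^k\theta\zeta^m,$$
and we cancel $\zeta^m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\theta$ be given by Lemma~\ref{descend}. By Lemma~\ref{selfsim}, both $A$ and $L$ belong to $\Gamma(Y)$. By Theorem~\ref{group} they commute, after we replace $\xi$, $\theta$ and $\zeta$ by powers. Corollary~\ref{split} then gives (2).

We turn to (1). By Lemma~\ref{commute}, after taking a further power of $\zeta$, we have $\zeta\theta=S^q\theta\zeta$. By induction,
\begin{equation}\label{iterate}
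\zeta^m\theta^n=S^{q_{m,n}}\theta^n\zeta^m,\qquad q_{m,n}=\sum_{i<m,\ j<n}L^iA^jq .
\end{equation}
The series $\sum\|A^{-n}\|$ and $\sum\|L^{-m}\|$ converge, and $A$ commutes with $L$. So there is $R_1$ such that, for all $m,n\geq1$, $u\in E_n$ and $f,f'\in F_m$,
\begin{equation}\label{window}
\|A^{-n}L^{-m}(u+A^nf-q_{m,n}-f')\|\le R_1 .
\end{equation}
Put $W_n=\Z^d\cap A^nB_{R_1}$ and $R=R_1+T_A+1$.

Let $\mathcal C\subseteq X$ be a nonempty cylinder given by a pattern on $B_R\cap\Z^d$. Let $\mu_{\mathcal C}$ be the normalized restriction of $\mu$ to $\mathcal C$, and put $\kappa=\phi(\mu_{\mathcal C}\otimes\mu_{\mathcal C})$. This is a probability measure on $Y\times Y$ whose marginals are at most $\nu/\mu(\mathcal C)$. We will prove that
\begin{equation}\label{goal}
\kappa(y_0\ne y'_0)=0 .
\end{equation}
This says that $\phi(x)_0$ is almost everywhere constant on each such cylinder, so that $\phi$ agrees almost everywhere with a sliding block code. Since $\mu$ has full support, that code maps $X$ into $Y$, and (1) follows.

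\smallskip
\emph{Step 1: iterating $\theta$.} We show that
$$\varepsilon_n:=\frac1{|E_n|}\sum_{w\in W_n}(\theta^n\kappa)(y_w\ne y'_w)\longrightarrow0 .$$
This is the approximation step of \cite{HP}. Given $\varepsilon>0$, choose a function $\Psi(x)$, depending only on the coordinates in some ball $B_r$, such that $V=\{x\colon\phi(x)_0\ne\Psi(x)\}$ has measure less than $\varepsilon$.

Let $n$ be so large that $r\|A^{-n}\|\le1$. By the choice of $R$, for $x,x'\in\mathcal C$ the points $\xi^nx$ and $\xi^nx'$ agree on $\Z^d\cap(W_n+B_r)$. Recall that $\theta^n\phi=\phi\xi^n$. So if $\theta^n\phi(x)$ and $\theta^n\phi(x')$ differ at $w\in W_n$, then $S^w\xi^nx$ or $S^w\xi^nx'$ lies in $V$.

The measure $S^w\xi^n\mu$ depends only on the class of $w$ modulo $A^n\Z^d$. Each class has at most $N=|B_{2R_1}\cap\Z^d|$ points in $W_n$. By \eqref{tower},
$$\varepsilon_n\le\frac2{\mu(\mathcal C)|E_n|}\sum_{w\in W_n}(S^w\xi^n\mu)(V)\le\frac{2N\varepsilon}{\mu(\mathcal C)} .$$
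As $\varepsilon$ is arbitrary, $\varepsilon_n\to0$.

\smallskip
\emph{Step 2: iterating $\zeta$.} Put $\kappa_m=|F_m|^{-1}\sum_{f\in F_m}S^f\zeta^m\kappa$, and let $\kappa_\infty$ be a weak-$*$ limit along a subsequence. It is invariant, by the F\o lner property. By \eqref{tower}, the marginals of every $\kappa_m$, and hence those of $\kappa_\infty$, are at most $\nu/\mu(\mathcal C)$. Since $\zeta$ is reduced,
$$\kappa_\infty(y_0\ne y_0')=\lim_m\int d_m(y_0,y_0')\,d\kappa\ge\eta\,\kappa(y_0\ne y_0').$$
To get \eqref{goal}, it is enough to prove that $\kappa_\infty(y\ne y')=0$.

\smallskip
\emph{Step 3: exchanging the two iterations.} Fix $n$. The probability measure $\lambda_n=|E_n|^{-1}\sum_{u\in E_n}S^u\theta^n\kappa_\infty$ is invariant. The map $\theta^n$ is injective outside a $\nu$-null set, so $\lambda_n(y\ne y')=\kappa_\infty(y\ne y')$. By Lemma~\ref{gap},
\begin{equation}\label{usegap}
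\delta\,\kappa_\infty(y\ne y')\le\lambda_n(y_0\ne y_0').
\end{equation}
Each function $y\mapsto(\theta^ny)_u$ agrees with a locally constant function outside a set of arbitrarily small $\nu$-measure. The uniform bound on the marginals therefore lets us compute the right side of \eqref{usegap} as a limit along the subsequence. Using \eqref{iterate}, we get
$$\lambda_n(y_0\ne y_0')=\lim_m\frac1{|E_n||F_m|}\sum_{u\in E_n,\ f\in F_m}(\zeta^m\theta^n\kappa)\big(y_{z(u,f)}\ne y'_{z(u,f)}\big),$$
where $z(u,f)=u+A^nf-q_{m,n}$. The points $z(u,f)$ are pairwise distinct. Write $z(u,f)=L^mw+f'$ with $w\in\Z^d$ and $f'\in F_m$. Then $w\in W_n$ by \eqref{window}, and each $w$ arises at most $|F_m|$ times. If two configurations agree at $w$, their images by $\zeta^m$ agree at $L^mw+f'$. Hence $\lambda_n(y_0\ne y_0')\le\varepsilon_n$.

By \eqref{usegap} and Step~1, letting $n\to\infty$ gives $\kappa_\infty(y\ne y')=0$.
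\end{proof}

\subsection{Applications to the normalizer group}

\begin{corollary}\label{normalizer}
Let $\zeta$ be an aperiodic primitive reduced constant-shape substitution. Every measurable homomorphism from $X_\zeta$ to itself is almost everywhere equal to a homeomorphism. The linear representation group of $X_\zeta$ is finite, and the shifts form a subgroup of finite index in the normalizer group.
\end{corollary}

\begin{proof}
Let $\phi$ be such a homomorphism and $\mathcal B$ the Borel $\sigma$-algebra of $X_\zeta$. Changing coordinates does not affect $\mathfrak F(X_\zeta)$. So, by Lemma~\ref{odometer}, the decreasing sequence $\phi^{-j}\mathcal B$ lies in this finite set, and $\phi^{-j-1}\mathcal B=\phi^{-j}\mathcal B$ for some $j$. Since $\phi^j$ preserves the measure, $\phi^{-1}\mathcal B=\mathcal B$. Thus $\phi$ is measurably invertible. By Theorem~\ref{main}, $\phi$ and $\phi^{-1}$ have continuous versions. These are inverse to each other, because the measure has full support.

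By Lemma~\ref{selfsim}, the matrix of $\phi$ lies in $\Gamma(X_\zeta)\cap GL(d,\Z)$, which is finite by Theorem~\ref{group}. Two homomorphisms with the same matrix differ by an automorphism, and Theorem~\ref{cabezas} concludes the proof.
\end{proof}

In particular, this applies to every aperiodic primitive bijective substitution, whatever its expansion matrix and digit tile.

\begin{corollary}
Let $\zeta_1$ be a substitution. Up to topological conjugacy, only finitely many reduced substitutive subshifts $Y$, with any expansion matrices, are measurable factors of $X_{\zeta_1}$. For each reduced $Y$ there are, up to shifts, only finitely many measurable homomorphisms $X_{\zeta_1}\to Y$, counting all $M\in GL(d,\Z)$ together.
\end{corollary}

\begin{proof}
Each of these maps generates an element of the finite set $\mathfrak F(X_{\zeta_1})$. Two maps that generate the same $\sigma$-algebra differ by an invertible measurable homomorphism between their targets. Apply Theorem~\ref{main} for the first statement and Corollary~\ref{normalizer} for the second.
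\end{proof}

\subsection{Necessity of the reduced hypothesis}
Let $\zeta$ be any substitution, and put $d_\infty=\lim_n d_n$. Identifying letters $a,b$ with $d_\infty(a,b)=0$ gives the \emph{reduced substitution} $\tilde\zeta$ of \cite{HP,C}, together with a letter-to-letter factor map $\tau:X_\zeta\to X_{\tilde\zeta}$ such that $\tau\zeta=\tilde\zeta\tau$. The substitution $\tilde\zeta$ is primitive, but it may have nonzero periods. It is indeed reduced, because $d_\infty(a,b)$ is the average of $d_\infty(\zeta^n(a)_f,\zeta^n(b)_f)$ over $f\in F_n$.

\begin{proposition}\label{optimal}
Let $\zeta$ be an aperiodic primitive constant-shape substitution.
\begin{enumerate}
\item If $\tilde\zeta$ is aperiodic, the group of invertible measurable homomorphisms of $X_\zeta$ is virtually generated by the shift action. Otherwise it is uncountable.
\item Every measurable homomorphism from a substitutive subshift onto $X_\zeta$ has a continuous version if and only if $X_\zeta$ is topologically conjugate to the subshift of an aperiodic primitive reduced substitution.
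\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{fibers}(2), the map $(\tau,\pi):X_\zeta\to X_{\tilde\zeta}\times\cO_L$ is injective outside a null set.

If $\tilde\zeta$ is aperiodic, it is recognizable, so $\pi$ factors through $\tau$. Then $\tau$ is a measurable isomorphism, as already noted in \cite[Section 4.1]{C}, and Corollary~\ref{normalizer} applies to $\tilde\zeta$.

Otherwise, by minimality, some $v\ne0$ is a period of every point of $X_{\tilde\zeta}$. The measure $(\tau,\pi)\mu$ is then invariant under $(y,g)\mapsto(y,g+h)$ for all $h\in\Z v$. By continuity, this holds for all $h$ in the closure of $\Z v$ in $\cO_L$. That closure is an infinite compact group, so $X_\zeta$ has uncountably many measurable automorphisms. This proves (1).

In (2), the ``if'' part is Theorem~\ref{main}. For the converse, there are only countably many sliding block codes, so $\tilde\zeta$ must be aperiodic by the previous paragraph. The measurable factor map $\tau^{-1}:X_{\tilde\zeta}\to X_\zeta$ then has a continuous version, and $\tau$ is a conjugacy.
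\end{proof}

Our proof gives no bound on the radius of the block map in terms of $\zeta_1$ and $\zeta_2$. In view of the decidability results of \cite{CL} for a common expansion matrix, this suggests the following problem.

\begin{question}
Given two reduced substitutions with arbitrary expansion matrices, is it decidable whether there is a homomorphism between their subshifts?
\end{question}

\begin{thebibliography}{99}

\bibitem{Bor} A.~Borel. \emph{Linear algebraic groups}. Second edition, Graduate Texts in Mathematics 126, Springer, 1991.

\bibitem{Bur} L.~Burnett. Generalizing Cobham's theorem to $F$-automata. arXiv:2611.36743, 2026.

\bibitem{BLM} \'A.~Bustos, D.~Luz, and N.~Ma\~nibo. Admissible reversing and extended symmetries for bijective substitutions. \emph{Discrete Comput. Geom.}, 2022.

\bibitem{BFY} \'A.~Bustos-Gajardo, R.~Fokkink, and R.~Yassawi. Cobham's theorem for the Gaussian integers.

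\bibitem{BLM2} \'A.~Bustos-Gajardo, D.~Luz, and N.~Ma\~nibo. Radius-zero extended symmetries and irregular fibres of $\Z^d$-substitution subshifts. arXiv:2506.13392, 2025.

\bibitem{BK} J.~Byszewski and J.~Konieczny. A density version of Cobham's theorem. \emph{Acta Arith.}, 192, 2020.

\bibitem{C} C.~Cabezas. Homomorphisms between multidimensional constant-shape substitutions. \emph{Groups Geom. Dyn.}, 17:1259--1323, 2023. arXiv:2106.10504.

\bibitem{CL} C.~Cabezas and J.~Leroy. Decidability of the isomorphism problem between multidimensional substitutive subshifts. \emph{Ergodic Theory Dynam. Systems}, published online 2024. arXiv:2403.11357.

\bibitem{CP} C.~Cabezas and S.~Petite. Large normalizers of $\Z^d$-odometer systems and realization on substitutive subshifts. arXiv:2309.10156, 2023.

\bibitem{Cas} J.~W.~S.~Cassels. \emph{An introduction to the geometry of numbers}. Springer, 1959.

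\bibitem{CS} F.~L.~Chiera and T.~Safer. A Cobham theorem for expansive bases in orders of number fields. arXiv:2611.27882, 2026.

\bibitem{Cob} A.~Cobham. On the base-dependence of sets of numbers recognizable by finite automata. \emph{Math. Systems Theory}, 3:186--192, 1969.

\bibitem{CDL} E.~M.~Coven, A.~Dykstra, and M.~LeMasurier. A short proof of a theorem of Cobham on substitutions. arXiv:1108.4665, 2011.

\bibitem{Dek} F.~M.~Dekking. The spectrum of dynamical systems arising from substitutions of constant length. \emph{Z. Wahrscheinlichkeitstheorie und Verw. Gebiete}, 41:221--239, 1978.

\bibitem{Dur} F.~Durand. Cobham--Semenov theorem and $\mathbb N^d$-subshifts. arXiv:0712.4337, 2007.

\bibitem{HP} B.~Host and F.~Parreau. Homomorphismes entre syst\`emes dynamiques d\'efinis par substitutions. \emph{Ergodic Theory Dynam. Systems}, 9:469--477, 1989.

\bibitem{LM} M.~Lema\'nczyk and C.~M\"ullner. Automatic sequences are orthogonal to aperiodic multiplicative functions. \emph{Discrete Contin. Dyn. Syst.}, 40, 2020.

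\bibitem{Ros} M.~Rosenlicht. Toroidal algebraic groups. \emph{Proc. Amer. Math. Soc.}, 12:984--988, 1961.

\bibitem{Sol} B.~Solomyak. Nonperiodicity implies unique composition for self-similar translationally finite tilings. \emph{Discrete Comput. Geom.}, 20:265--279, 1998.

\end{thebibliography}

\end{document}
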